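\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dvg}{\operatorname{div}}

\begin{document}

\title[Invariant Gaussian measures for 2D Euler: a short proof]{A short proof of the classification of invariant Gaussian measures for the 2D Euler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

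\begin{abstract}
Let $\sigma>0$. A centered Gaussian measure on $H^\sigma(\T^2)$ with independent, rotationally invariant Fourier coefficients is preserved by the Euler flow exactly when its Fourier support lies on a line through the origin or on a circle about the origin. This was conjectured by Bedrossian and Latocca and proved by Liu. We give a much shorter proof. Stationarity of third moments yields a quadratic identity for the variances. This identity makes a weighted variance nondecreasing along an arithmetic progression of frequencies, which is incompatible with finite mean enstrophy. The argument does not use the Gaussian density and applies to other product measures as well.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
A basic question in the statistical description of an ideal fluid is which probability laws are preserved by its motion. We study it for the vorticity equation on $\T^2=(\R/2\pi\Z)^2$,
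\begin{equation}\label{eq euler}
\partial_t\Omega+u\cdot\nabla\Omega=0,\qquad u=\nabla^\perp(-\Delta)^{-1}\Omega,\qquad \Omega(0)=\Omega_{in},
\end{equation}
where $\nabla^\perp=(-\partial_2,\partial_1)$. The datum is a random Fourier series
\begin{equation}\label{eq data}
\Omega_{in}(x)=\sum_{n\in\Z^2_*}a_ng_ne^{in\cdot x},\qquad \Z^2_*=\Z^2\setminus\{0\},
\end{equation}
with Gaussian variables $g_n$. Its law is written $\mu_a$, and $\cS(a)=\{n:a_n\ne0\}$ is its \emph{active Fourier support}.

If $\cS(a)$ lies on a line through the origin, the samples are shear flows. If it lies on a circle about the origin, they are cellular flows. Both kinds are steady, so $\mu_a$ is then invariant. Bedrossian and Latocca \cite{BL} conjectured that there are no other invariant examples of positive Sobolev regularity, and Liu \cite{Liu} proved this. The purpose of this note is to give a short proof of Liu's theorem in its full generality.

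\subsection{Main results}
Let $\Z^2_+$ consist of the $n\in\Z^2_*$ whose first nonzero coordinate is positive. The hypotheses are those of \cite{BL,Liu}.
\begin{itemize}[leftmargin=3em]
\item[$\mathbf{(A_1)}$] The variables $\operatorname{Re}g_n$ and $\operatorname{Im}g_n$, $n\in\Z^2_+$, are independent standard Gaussians, and $g_{-n}=\overline{g_n}$.
\item[$\mathbf{(A_2)}$] One has $a_{-n}=a_n\in\R$, and $\sum_n(1+|n|^2)^\sigma a_n^2<\infty$ for some $\sigma>0$.
\end{itemize}
Fix $0<\alpha<\min(\sigma,1)$, and let $c_0^\alpha$ be the closure in $C^\alpha(\T^2)$ of the smooth real functions of mean zero. As recalled in Section~\ref{sec wp}, $\mu_a$ is carried by $c_0^\alpha$, and \eqref{eq euler} defines a Borel flow $\Phi_t$ on this space.

\begin{definition}
The measure $\mu_a$ is \emph{invariant} if $(\Phi_t)_*\mu_a=\mu_a$ for all $t\in\R$. It is \emph{quasi-invariant} if these two measures have the same null sets for all $t\in\R$. A pair $p,q\in\Z^2_*$ is \emph{non-degenerate} if $p$ and $q$ are not collinear and $|p|\ne|q|$.
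\end{definition}

\begin{maintheorem}[{\cite[Theorem 1]{Liu}}]\label{thm 1}
Assume $\mathbf{(A_1)}$ and $\mathbf{(A_2)}$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.8em]
\item $\mu_a$ is invariant;
\item no pair of elements of $\cS(a)$ is non-degenerate;
\item $\cS(a)$ lies on a line through the origin or on a circle centered at the origin;
\item $\mu_a$-almost every $f$ satisfies $\Phi_t(f)=f$ for all $t\in\R$.
\end{enumerate}
\end{maintheorem}

The second result of \cite{Liu} follows in a few more lines, so we include it.

\begin{maintheorem}[{\cite[Theorem 2]{Liu}}]\label{thm 2}
Assume $\mathbf{(A_1)}$ and $\mathbf{(A_2)}$, and suppose that finitely many lines through the origin cover $\cS(a)$. Then $\mu_a$ is quasi-invariant if and only if it is invariant.
\end{maintheorem}

\subsection{Ingredients of the proof}
The substance of Theorem~\ref{thm 1} is the implication (i)$\Rightarrow$(ii). Put
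\[
\lambda_n=|n|^{-2},\qquad v_n=\E|a_ng_n|^2=2a_n^2 .
\]
There are two steps.
\begin{itemize}[leftmargin=2.8em]
\item[1)] Let $p+q+r=0$ with $p,q$ not collinear. Differentiating $\E[\Omega_p\Omega_q\Omega_r]$ at $t=0$ shows that invariance implies
\begin{equation}\label{eq triple}
(\lambda_p-\lambda_q)v_pv_q+(\lambda_q-\lambda_r)v_qv_r+(\lambda_r-\lambda_p)v_rv_p=0 .
\end{equation}
This holds whether or not the three modes are active.
\item[2)] Given a non-degenerate active pair, we may assume $|q|<|p|$ and $p\cdot q\ge0$. Then \eqref{eq triple} shows that $(\lambda_q-\lambda_n)v_n$ is nondecreasing along $n=p,\,p+q,\,p+2q,\dots$. But this quantity starts positive and tends to zero.
\end{itemize}

\begin{remark}
For three active modes, \eqref{eq triple} divided by $v_pv_qv_r$ is the relation of \cite[Proposition~3.6]{Liu}. There it is derived from a conditional-drift formula and a Liouville equation for finite-dimensional marginals. Because that relation involves $1/v_n$, Liu separately proves that the support is closed under non-degenerate sums. He then shows that a non-degenerate pair generates an infinite set, propagates the law $1/v_n=c_0+c_1\lambda_n$ over this set, and excludes each sign of $c_0$.

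Our proof of Theorem~\ref{thm 1} needs none of these steps. We obtain the identity directly in the polynomial form \eqref{eq triple}, and conclude by the monotonicity in 2). That monotonicity is, to our knowledge, new.
\end{remark}

\subsection{Review of the literature}
The energy--enstrophy ensembles $v_n=(c_0+c_1\lambda_n)^{-1}$ of Kraichnan \cite{Kr} satisfy \eqref{eq triple}, but their variances do not decay. Invariant Gaussian measures of this kind live on spaces of distributions; see \cite{AC,Fl}. Invariant measures on spaces of functions arise from inviscid limits \cite{Ku,La}.

Bedrossian and Latocca \cite{BL} expanded averaged Sobolev norms to second order in time. They proved that non-invariance is generic for $\sigma>3$, and obtained the classification in a class that includes finitely supported $a$. The line-or-circle alternative appears earlier in the work of Elgindi, Hu and \v{S}ver\'ak \cite{EHS} on solutions with finitely many modes. For recent failures of quasi-invariance in linear transport and Navier--Stokes flows, see \cite{dSL,NT}.

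Two ideas used below are classical. The formal computation of the rate of change of third moments in a Gaussian ensemble is the starting point of the quasi-normal closures of turbulence theory; see \cite{Or}, and \cite{CFS} for the relation between such closures and the equilibrium spectra. The progressions $p+jq$, with the weights $\lambda_q-\lambda_{p+jq}$, are familiar from the stability analysis of Kolmogorov flow by Meshalkin and Sinai \cite{MS}. We use no result from these works.

\medskip
Section~\ref{sec setup} recalls the flow and computes one expectation. Section~\ref{sec rigidity} carries out steps 1) and 2), and Section~\ref{sec class} deduces the two theorems.

\section{Probabilistic setup and a moment formula}\label{sec setup}

We write $n^\perp=(-n_2,n_1)$. For a real function $f=\sum_{n\in\Z^2_*}f_ne^{in\cdot x}$ we use the normalized $L^2$ norm $\|f\|^2=\sum_n|f_n|^2$. All frequency sums run over $\Z^2_*$.

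\subsection{The flow and its Fourier modes}\label{sec wp}
The only result we quote about \eqref{eq euler} is the classical well-posedness theorem of Wolibner and Yudovich \cite{Wo,Yu}; see also \cite{MB,MP}.

\begin{proposition}\label{prop wp}
For real $\Omega_{in}\in L^\infty(\T^2)$ of mean zero, \eqref{eq euler} has exactly one distributional solution $\Omega(t)=\Phi_t(\Omega_{in})$ in $L^\infty(\R\times\T^2)\cap C(\R;L^2)$. It satisfies $\|\Omega(t)\|=\|\Omega_{in}\|$, and $\Phi_t$ is $L^2$-continuous on bounded subsets of $L^\infty$. If $\Omega_{in}$ is H\"older continuous, then $\Omega(t)$ is the composition of $\Omega_{in}$ with an area-preserving $C^1$ diffeomorphism.
\end{proposition}

Such compositions preserve $c_0^\alpha$. The Fourier coefficients generate the Borel sets of this separable space, so $\Phi_t$ is a Borel map of $c_0^\alpha$.

The datum \eqref{eq data} belongs to $c_0^\alpha$ almost surely. Indeed, $(1-\Delta)^{\sigma/2}\Omega_{in}(x)$ is a centered Gaussian with finite variance independent of $x$. By Fubini's theorem it lies almost surely in $L^s(\T^2)$ for all $s<\infty$, and Sobolev embedding gives $\Omega_{in}\in C^\beta$ for some $\beta>\alpha$. Also, by Minkowski's inequality,
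\begin{equation}\label{eq fourth}
\bigl(\E\|\Omega_{in}\|^4\bigr)^{1/2}\le\sum_n a_n^2\bigl(\E|g_n|^4\bigr)^{1/2}<\infty .
\end{equation}

Since $u_m=i\lambda_m m^\perp\Omega_m$, the $k$-th Fourier coefficient of $\partial_t\Omega=-\dvg(u\Omega)$ reads
\begin{equation}\label{eq mode}
\dot\Omega_k=N_k(\Omega),\qquad N_k(f):=\sum_{m+n=k}(m^\perp\cdot n)\,\lambda_m f_mf_n .
\end{equation}
Here $|m^\perp\cdot n|\lambda_m=|m^\perp\cdot k|\lambda_m\le|k|$, so by the Cauchy--Schwarz inequality
\begin{equation}\label{eq bound}
\sum_{m+n=k}\bigl|(m^\perp\cdot n)\lambda_m f_mh_n\bigr|\le|k|\,\|f\|\,\|h\| .
\end{equation}
Thus $N_k$ is continuous on $L^2$, and each $\Omega_k$ is a $C^1$ function of time.

\subsection{A moment formula}
Let $X_n=a_ng_n$ denote the Fourier coefficients of $\Omega_{in}$.

\begin{lemma}\label{lemma moment}
If $p+q+r=0$ and $p,q$ are not collinear, then
\[
\E\bigl[N_r(\Omega_{in})X_pX_q\bigr]=(p^\perp\cdot q)(\lambda_p-\lambda_q)\,v_pv_q .
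\]
\end{lemma}

\begin{proof}
By \eqref{eq fourth} and \eqref{eq bound} we may take the expectation term by term, which gives
\[
\sum_{m+n=-p-q}(m^\perp\cdot n)\,\lambda_m\,\E[X_mX_nX_pX_q].
\]
If neither $m$ nor $n$ equals $\pm p$, then $X_p$ is centered and independent of the other three factors, and the term vanishes. The same holds for $q$. So in a nonzero term one of $m,n$ is $\pm p$ and the other is $\pm q$. Since $m+n=-p-q$ and $p,q$ are linearly independent, $(m,n)$ is $(-p,-q)$ or $(-q,-p)$. In both cases the expectation is $\E[|X_p|^2|X_q|^2]=v_pv_q$. The two coefficients are $(p^\perp\cdot q)\lambda_p$ and $-(p^\perp\cdot q)\lambda_q$.
\end{proof}

\section{Rigidity of invariant measures}\label{sec rigidity}

\subsection{The identity on triples}

\begin{proposition}\label{prop triple}
If $\mu_a$ is invariant, then \eqref{eq triple} holds whenever $p+q+r=0$ and $p,q$ are not collinear.
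\end{proposition}

\begin{proof}
Let $M(t)=\E[\Omega_p(t)\Omega_q(t)\Omega_r(t)]$. By \eqref{eq mode}, \eqref{eq bound} and conservation of the $L^2$ norm,
\[
\Bigl|\frac{d}{dt}\bigl(\Omega_p\Omega_q\Omega_r\bigr)\Bigr|\le(|p|+|q|+|r|)\,\|\Omega_{in}\|^4\qquad\text{for all }t .
\]
By \eqref{eq fourth} we may therefore differentiate under the expectation. Apply Lemma~\ref{lemma moment} to each of the three resulting terms, noting that $p^\perp\cdot q=q^\perp\cdot r=r^\perp\cdot p\neq0$. This gives
\begin{equation}\label{eq Mprime}
M'(0)=(p^\perp\cdot q)\bigl[(\lambda_p-\lambda_q)v_pv_q+(\lambda_q-\lambda_r)v_qv_r+(\lambda_r-\lambda_p)v_rv_p\bigr].
\end{equation}
If $\mu_a$ is invariant, then $M$ is constant, so the bracket vanishes.
\end{proof}

\subsection{Monotonicity along a progression}

\begin{proposition}\label{prop mono}
Let $v\colon\Z^2_*\to[0,\infty)$ be even and tend to zero at infinity. Suppose that \eqref{eq triple} holds whenever $p+q+r=0$ and $p,q$ are not collinear. Then $v_pv_q=0$ for every non-degenerate pair $p,q$.
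\end{proposition}

\begin{proof}
Suppose that $v_p,v_q>0$ for a non-degenerate pair. After exchanging $p$ and $q$ and changing the sign of $q$ if needed, we have $|q|<|p|$ and $p\cdot q\ge0$. The points $p_j=p+jq$, $j\ge0$, then satisfy
\begin{equation}\label{eq chain}
p_j^\perp\cdot q=p^\perp\cdot q\ne0,\qquad |q|<|p_0|<|p_1|<|p_2|<\cdots .
\end{equation}
Set $w_j=(\lambda_q-\lambda_{p_j})v_{p_j}$. For the triple $(p_j,q,-p_{j+1})$, the first two terms of \eqref{eq triple} are $-v_qw_j$ and $v_qw_{j+1}$. Hence
\[
v_q\,(w_{j+1}-w_j)=(\lambda_{p_j}-\lambda_{p_{j+1}})\,v_{p_j}v_{p_{j+1}}\ge0 .
\]
It follows that $0<w_0\le w_j\le\lambda_qv_{p_j}$ for all $j$. This is impossible, because $v_{p_j}\to0$.
\end{proof}

\section{Classification of invariant Gaussian measures}\label{sec class}

\subsection{Proof of Theorem \ref{thm 1}}
The first implication is the one just prepared. The other three are elementary and go essentially as in \cite{Liu}.

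\smallskip
\noindent(i)$\Rightarrow$(ii). The sequence $v_n=2a_n^2$ is even and summable, so Propositions~\ref{prop triple} and~\ref{prop mono} apply.

\smallskip
\noindent(ii)$\Rightarrow$(iii). If $\cS(a)$ does not lie on a line through the origin, it contains non-collinear $p,q$, and (ii) gives $|p|=|q|$. Any $n\in\cS(a)$ fails to be collinear with at least one of $p,q$, so it has this length too.

\smallskip
\noindent(iii)$\Rightarrow$(iv). For $\mu_a$-almost every $f$, the coefficients $f_n$ vanish outside $\cS(a)$. Symmetrizing the absolutely convergent sum in \eqref{eq mode} gives
\[
N_k(f)=\frac12\sum_{m+n=k}(m^\perp\cdot n)(\lambda_m-\lambda_n)f_mf_n .
\]
Under (iii) every term is zero. So $\Omega(t)\equiv f$ solves \eqref{eq euler}, and $\Phi_t(f)=f$ for all $t$ by uniqueness.

\smallskip
\noindent(iv)$\Rightarrow$(i). A map that equals the identity $\mu_a$-almost everywhere preserves $\mu_a$. \qed

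\begin{remark}
The proof uses only that the coefficients $X_n$, $n\in\Z^2_+$, are independent and centered, and that $\E\|\Omega_{in}\|^4<\infty$. Theorem~\ref{thm 1} therefore holds for every law on $c_0^\alpha$ with these properties, with $\cS(a)$ replaced by $\{n:\E|X_n|^2>0\}$.
\end{remark}

\begin{remark}
Formula \eqref{eq Mprime} does not assume invariance. If (iii) fails, Proposition~\ref{prop mono} thus provides a triple with $M'(0)\ne0$, while $M(0)=0$. For all small $t\ne0$, the measure $(\Phi_t)_*\mu_a$ then has a nonzero third moment, so it is not a centered Gaussian measure at all.
\end{remark}

\subsection{Proof of Theorem \ref{thm 2}}
Invariance trivially implies quasi-invariance. For the converse we use Liu's observation \cite[Proposition~3.5]{Liu} that an inactive mode must have zero initial derivative, but apply it along one progression only.

Let $\mu_a$ be quasi-invariant. By Theorem~\ref{thm 1} it suffices to rule out a non-degenerate pair $p,q\in\cS(a)$. Given such a pair, normalize it so that the points $p_j=p+jq$ satisfy \eqref{eq chain}. For $i\ne j$ we have $p_i^\perp\cdot p_j=(j-i)\,p^\perp\cdot q\ne0$. The $p_j$ therefore lie on distinct lines through the origin, and they cannot all be active. Choose $j$ with $p_j\in\cS(a)$ and $r:=-p_{j+1}\notin\cS(a)$.

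The set $\{f:f_r\ne0\}$ is $\mu_a$-null. By quasi-invariance, almost surely $\Omega_r(0)=0$ and $\Omega_r(1/\ell)=0$ for all integers $\ell\ge1$. Hence $N_r(\Omega_{in})=\dot\Omega_r(0)=0$ almost surely. But Lemma~\ref{lemma moment} and \eqref{eq chain} give
\[
\E\bigl[N_r(\Omega_{in})X_{p_j}X_q\bigr]=(p^\perp\cdot q)(\lambda_{p_j}-\lambda_q)\,v_{p_j}v_q\ne0 ,
\]
a contradiction. \qed

\end{document}
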